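\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Type}{Type}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\R}{\mathrm R}

\title{A Short Proof of Type Annihilation for Rack Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rack of finite type $t$, with classifying map $c\colon BX\to K(\As(X),1)$. Nosaka proved that $t$ annihilates $c_{n*}$ in all degrees $n\ge2$ if $X$ is connected, and that $t^{n-1}$ always annihilates the image of the torsion subgroup. We deduce both statements from a single homotopy, which exists because two maps into $K(\As(X),1)$ agree on fundamental groups. The proof needs no computation in the bar complex and no reduction to quandles. It also shows that $t^m c_{n*}=0$ for $n>m$ when $X$ has $m$ orbits.
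\end{abstract}

\section{Introduction}

The homology of a rack is related to group homology by the classifying map of its rack space. Nosaka \cite{NosakaType} recently bounded the exponent of this map in terms of the type of the rack. The aim of this paper is to give a short topological proof of his theorem.

Recall that a \emph{rack} is a set $X$ with an operation $\lhd$ for which each map $R_y\colon x\mapsto x\lhd y$ is an automorphism of $(X,\lhd)$. It is a \emph{quandle} if, in addition, $R_x$ fixes $x$ for all $x$. The \emph{associated group}
\[
 \As(X)=\bigl\langle e_x\ (x\in X)\bigm| e_y^{-1}e_xe_y=e_{x\lhd y}\bigr\rangle
\]
has a right action on $X$ in which $e_y$ acts as $R_y$. Let $\OO(X)$ denote the orbit set; $X$ is \emph{connected} if there is exactly one orbit. The \emph{type} $\Type(X)$ is the least $t>0$, if there is one, such that $R_y^t=\operatorname{id}_X$ for all $y$.

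The rack space $BX$ of Fenn--Rourke--Sanderson \cite{FRSTrunks,FRS} has fundamental group $\As(X)$, and its integral homology is the rack homology $H_*^\R(X)$. The \emph{classifying map} is the based map
\[
 c\colon BX\longrightarrow K(\As(X),1)
\]
that induces the identity on $\pi_1$. We write $c_{n*}\colon H_n^\R(X)\to H_n^{\gr}(\As(X))$, or simply $c_*$, for its effect on homology. For connected quandles, Nosaka showed that the type annihilates $c_{2*}$ and $c_{3*}$ \cite[Theorem~6.1]{NosakaAdjoint}. He later obtained the following general result.

\begin{theorem}[Main theorem; Nosaka {\cite[Theorem~1.1]{NosakaType}}]
\label{thm:main}
The following hold for any rack $X$ of finite type $t$.
\begin{enumerate}[label=(\arabic*)]
\item If $X$ is connected and $n\ge2$, then $t\,c_{n*}=0$.
\item For all $n\ge1$, the homomorphism $t^{n-1}c_{n*}$ vanishes on the torsion subgroup $\Tor H_n^\R(X)$.
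\end{enumerate}
\end{theorem}

The proof in \cite{NosakaType}, which is the only earlier proof known to us, represents $c$ by Kabaya's chain map into the bar complex \cite[\S8.4]{Kabaya}. It then builds an explicit chain homotopy, the edge-replacement identity, out of shuffle products and fan chains. Part~(1) requires two more steps: correcting a cycle by a degenerate one when $X$ is a quandle, and reducing racks to quandles.

We work with the map $c$ itself. By an observation of Fenn--Rourke--Sanderson, every class of positive degree in $H_*(BX)$ is the image of a class $[S^1]\times\beta$ under a certain map $S^1\times E\to BX$. Composing with $c$ gives, on each component of $E$, a map $f(v,y)$ into an aspherical space. The map $(u,v,y)\mapsto f(tu+v,y)$ can then be recognized up to homotopy from $\pi_1$ alone. Evaluating it on a circle and on the torus in the variables $(u,v)$ gives two identities. The first is the homological form of the edge-replacement identity. The second, which comes from $H_2(S^1)=0$, replaces both the degenerate cycles and the reduction to quandles. Together they also give a bound independent of the degree for racks with finitely many orbits (Corollary~\ref{cor:orbits}).

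The use of the central elements $e_x^t$, the statement of the first identity, and the induction that deduces~(2) from it are due to Nosaka \cite[Lemma~3.3, Proposition~3.5 and \S4]{NosakaType}. The map $S^1\times E\to BX$ comes from \cite[Theorem~5.14 and the accompanying remarks]{FRS}; Nosaka has applied it to the Inoue--Kabaya map in \cite{NosakaIK}. Multiplication by a central element, viewed as a map of classifying spaces, also enters his loop space model \cite{NosakaModel}. Saki--Faghihi \cite{SakiFaghihi} use the chain complex of $E$ and an induction on the degree to bound the torsion of $H_*^\R(X)$ itself for finite connected quandles. Our contribution is the derivation of the whole of Theorem~\ref{thm:main} from one homotopy.

Section~\ref{sec:rack-space} recalls the spaces $BX$ and $E$. Section~\ref{sec:homotopy} proves the two identities, and Section~\ref{sec:proof} deduces the main theorem. Section~\ref{sec:further}, which is not needed for that proof, treats racks with finitely many orbits.

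\section{The rack space and its first coordinate}
\label{sec:rack-space}

This section reviews a construction of Fenn--Rourke--Sanderson \cite{FRS}, with a proof of the property that we need. Homology has integer coefficients. We put $S^1=\mathbb R/\ZZ$, based at $0$, and write $\iota\in H_1(S^1)$ for the fundamental class.

The space $BX$ has one cube $[0,1]^n$, with coordinates $u_1,\ldots,u_n$, for each $\mathbf x=(x_1,\ldots,x_n)\in X^n$, $n\ge0$. The face $u_i=\epsilon$ of this cube is glued to the cube $d_i^\epsilon\mathbf x$, where
\begin{align*}
 d_i^0\mathbf x&=(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n),\\
 d_i^1\mathbf x&=(x_1\lhd x_i,\ldots,x_{i-1}\lhd x_i,x_{i+1},\ldots,x_n).
\end{align*}
There is a single vertex, and the edge $(x)$ represents $e_x\in\pi_1(BX)$.

The \emph{extended rack space} $E$, denoted by $B_XX$ in \cite{FRS}, is obtained by leaving out the coordinate $u_1$. Thus $E$ has one $(n-1)$-cube, with coordinates $u_2,\ldots,u_n$, for each $\mathbf x\in X^n$, $n\ge1$, and the cubes are glued by the rules above for $i\ge2$. Its vertices are the elements of $X$, and the edge $(x,y)$ joins $x$ to $x\lhd y$. Hence $E$ has one component $E_\lambda$ for each orbit $\lambda\in\OO(X)$. Since $d_1^0=d_1^1$, restoring the first coordinate defines a cellular map
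\[
 \phi\colon S^1\times E\longrightarrow BX,\qquad
 \bigl(u_1,[\mathbf x;u_2,\ldots,u_n]\bigr)\longmapsto[\mathbf x;u_1,u_2,\ldots,u_n]
 \quad(0\le u_1\le1).
\]
For a vertex $x$ of $E$, the loop $\phi(\,\cdot\,,x)$ represents $e_x$.

\begin{lemma}[Fenn--Rourke--Sanderson]
\label{lem:shift}
For $n\ge1$, the map $\beta\mapsto\phi_*(\iota\times\beta)$ is an isomorphism
\[
 \bigoplus_{\lambda\in\OO(X)}H_{n-1}(E_\lambda)=H_{n-1}(E)\xrightarrow{\ \cong\ }H_n(BX).
\]
\end{lemma}

\begin{proof}
On cellular chains, this map sends the cell $\mathbf x$ of $E$ to the cell $\mathbf x$ of $BX$. It is therefore an isomorphism $C_{n-1}(E)\to C_n(BX)$ for every $n\ge1$. It anticommutes with the boundary because the edge of $S^1$ is a $1$-cycle. As the boundary $C_1(BX)\to C_0(BX)$ is zero, the assertion follows for all $n\ge1$.
\end{proof}

\section{Two identities from one homotopy}
\label{sec:homotopy}

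In this section, $G$ is any group and $K$ is a based CW complex of type $K(G,1)$. We use the following standard fact \cite[Proposition~1B.9]{Hatcher}: \emph{if $Y$ is a connected based CW complex, then every homomorphism $\pi_1(Y)\to G$ is induced by a based map $Y\to K$, which is unique up to homotopy.}

For a central element $s\in G$, let $\mu_s\colon S^1\times K\to K$ be a based map inducing the homomorphism $\ZZ\times G\to G$, $(i,g)\mapsto s^ig$. The Pontryagin product with $s$ is the homomorphism
\[
 \Sigma_s\colon H_k(K)\longrightarrow H_{k+1}(K),\qquad \Sigma_s z=(\mu_s)_*(\iota\times z).
\]

\begin{lemma}
\label{lem:homotopy}
Let $(Y,y_0)$ be a connected based CW complex and $f\colon S^1\times Y\to K$ a based map. Put $f_0=f(0,\,\cdot\,)$, and let $a\in G$ be the class of the loop $f(\,\cdot\,,y_0)$. If $t$ is an integer such that $s=a^t$ is central in $G$, then every $\beta\in H_*(Y)$ satisfies
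\[
 t\,f_*(\iota\times\beta)=\Sigma_s f_{0*}(\beta),
 \qquad
 \Sigma_s f_*(\iota\times\beta)=0.
\]
\end{lemma}

\begin{proof}
Define $\ell\colon S^1\times S^1\to S^1$ by $\ell(u,v)=tu+v$. The two maps $S^1\times S^1\times Y\to K$ given by
\[
 (u,v,y)\longmapsto\mu_s\bigl(u,f(v,y)\bigr)
 \qquad\text{and}\qquad
 (u,v,y)\longmapsto f\bigl(\ell(u,v),y\bigr)
\]
both induce $(i,j,h)\mapsto a^{ti+j}f_{0*}(h)$ on fundamental groups, so they are homotopic. Evaluating them on $\iota\times\theta\times\beta$, where $\theta\in H_*(S^1)$, gives
\[
 \Sigma_s f_*(\theta\times\beta)=f_*\bigl(\ell_*(\iota\times\theta)\times\beta\bigr).
\]
If $\theta$ is the class of the point $0$, then $\ell_*(\iota\times\theta)=t\iota$, and we obtain the first identity. If $\theta=\iota$, then $\ell_*(\iota\times\theta)\in H_2(S^1)=0$, and we obtain the second.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

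We apply the two lemmas to a rack $X$ of finite type $t$, with $G=\As(X)$. Choose an element $x_\lambda$ in each orbit $\lambda$, and put $s_\lambda=e_{x_\lambda}^t$. This element is central, because
\[
 e_x^{-t}e_ye_x^t=e_{R_x^t(y)}=e_y\qquad(x,y\in X).
\]

Let $n\ge1$. By Lemma~\ref{lem:shift}, each $\alpha\in H_n(BX)$ is a finite sum
\[
 \alpha=\sum_\lambda\alpha_\lambda,\qquad \alpha_\lambda=\phi_*(\iota\times\beta_\lambda),
\]
for unique classes $\beta_\lambda\in H_{n-1}(E_\lambda)$. With $p=\phi(0,\,\cdot\,)\colon E\to BX$, the formula $D_\lambda\alpha=p_*\beta_\lambda$ therefore defines a homomorphism $D_\lambda\colon H_n(BX)\to H_{n-1}(BX)$. In Lemma~\ref{lem:homotopy}, take $(Y,y_0)=(E_\lambda,x_\lambda)$ and let $f$ be the restriction of $c\circ\phi$. Then $a=e_{x_\lambda}$, and the two identities read
\begin{align}
 t\,c_*(\alpha_\lambda)&=\Sigma_{s_\lambda}c_*(D_\lambda\alpha),\label{eq:lower}\\
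 \Sigma_{s_\lambda}c_*(\alpha_\lambda)&=0.\label{eq:vanish}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
There is only one orbit $\lambda$, so $\alpha_\lambda=\alpha$. Thus \eqref{eq:vanish} says that $\Sigma_{s_\lambda}c_*$ kills every class of positive degree. If $\alpha$ has degree $n\ge2$, then $D_\lambda\alpha$ is such a class, and \eqref{eq:lower} gives $t\,c_*(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The group $H_1(BX)\cong H_0(E)$ is free, which settles the case $n=1$. If $n\ge2$ and $\alpha\in H_n(BX)$ is torsion, then each $D_\lambda\alpha$ is a torsion class of degree $n-1$. By \eqref{eq:lower} and induction on $n$,
\[
 t^{n-1}c_*(\alpha)=\sum_\lambda\Sigma_{s_\lambda}\bigl(t^{n-2}c_*(D_\lambda\alpha)\bigr)=0.\qedhere
\]
\end{proof}

\section{A further consequence}
\label{sec:further}

The identity \eqref{eq:vanish} holds whether or not $X$ is connected. We use it to extend Theorem~\ref{thm:main}(1), which is the case $m=1$ of the following statement, and to sharpen Theorem~\ref{thm:main}(2) in high degrees.

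\begin{corollary}[Racks with finitely many orbits]
\label{cor:orbits}
Let $X$ be a rack of finite type $t$ with $m<\infty$ orbits. Then $t^mc_{n*}=0$ for all $n>m$. Consequently, $t^{\min(m,n-1)}c_{n*}$ vanishes on $\Tor H_n^\R(X)$ for all $n\ge1$.
\end{corollary}

\begin{proof}
For central elements $s$ and $s'$, the maps sending $(u,v,w)\in S^1\times S^1\times K$ to $\mu_s(u,\mu_{s'}(v,w))$ and to $\mu_{s'}(v,\mu_s(u,w))$ agree on $\pi_1$, and hence are homotopic. Interchanging the circles changes the sign of $\iota\times\iota$, so $\Sigma_s\Sigma_{s'}=-\Sigma_{s'}\Sigma_s$. For $S\subset\OO(X)$, the composite $P_S$ of the operators $\Sigma_{s_\lambda}$, $\lambda\in S$, is thus well defined up to sign.

We show by induction on $k$ that $t^kP_Sc_{n*}=0$ whenever $|S|=m-k$ and $n>k$. Let $\alpha\in H_n(BX)$. If $\lambda\in S$, then \eqref{eq:vanish} gives
\[
 P_Sc_*(\alpha_\lambda)=\pm P_{S\setminus\{\lambda\}}\Sigma_{s_\lambda}c_*(\alpha_\lambda)=0.
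\]
This proves the case $k=0$. If $\lambda\notin S$, then $k\ge1$, and \eqref{eq:lower} and the induction hypothesis give
\[
 t^kP_Sc_*(\alpha_\lambda)=\pm t^{k-1}P_{S\cup\{\lambda\}}c_*(D_\lambda\alpha)=0.
\]
Summing over $\lambda$ completes the induction. The case $S=\varnothing$ is the first assertion, and the second follows from it and Theorem~\ref{thm:main}(2).
\end{proof}

The condition $n>m$ cannot be relaxed: for a finite rack and $1\le n\le m$, the image of $c_{n*}$ has positive rank \cite[Theorem~5.2]{NosakaType}. We do not know whether the exponent $t^m$ is optimal.

\end{document}
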